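# Second Order Sharp Interface Limit for a Phase Field/Navier–Stokes Model of Solidification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a phase field model for the melting and solidification of a pure substance with flow in the melt, in two and three dimensions. The relaxation time is calibrated as in the thin interface asymptotics of Karma and Rappel. The solid is immobilized by a drag term with vanishing slip length. Formal expansions predict that such a model approximates the Stefan/Navier–Stokes problem with Gibbs–Thomson law up to an error $O(\varepsilon^2)$, where $\varepsilon$ is the interface thickness. We prove this on any compact time interval on which the limit problem has a smooth solution. The result holds for explicit initial data, with or without kinetic undercooling, and also for non-variational couplings. For variational couplings it is uniform in the capillary length, which may therefore be much smaller than $\varepsilon$.

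## 1 Introduction, Main Result, and Overview

The shape of a growing crystal or of a melting piece of ice depends strongly on the flow of the surrounding liquid. The classical description is a free boundary problem in which the Stefan problem is coupled to the Navier–Stokes equations. In computations the free boundary is often replaced by a layer of thickness $\varepsilon>0$, across which a phase field $\varphi_\varepsilon$ passes from $-1$ in the solid to $1$ in the liquid. Since the layer has to be resolved, the order of the modelling error in $\varepsilon$ largely determines the cost of an accurate computation.

On $\Omega=\mathbb R^N/\mathbb Z^N$, $N\in\{2,3\}$, we consider

$$\alpha\varepsilon\,\partial_t\varphi_\varepsilon=\varepsilon\Delta\varphi_\varepsilon-\varepsilon^{-1}f'(\varphi_\varepsilon)+g'(\varphi_\varepsilon)u_\varepsilon,\qquad \alpha=\beta+\tau\varepsilon,\tag{1.1}$$

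$$c(\partial_tu_\varepsilon+v_\varepsilon\cdot\nabla u_\varepsilon)+\partial_tp(\varphi_\varepsilon)=\Delta u_\varepsilon,\tag{1.2}$$

$$\partial_tv_\varepsilon+v_\varepsilon\cdot\nabla v_\varepsilon-\nu\Delta v_\varepsilon+\nabla\pi_\varepsilon+\nu\varepsilon^{-2}K(\varphi_\varepsilon)v_\varepsilon=F(cu_\varepsilon),\qquad\operatorname{div}v_\varepsilon=0.\tag{1.3}$$

Here $f(\eta)=\frac12(1-\eta^2)^2$, $cu_\varepsilon$ is the temperature, $v_\varepsilon$ the velocity and $\pi_\varepsilon$ the pressure. The constant $c\in(0,1]$ is proportional to the capillary length, $\beta\ge0$ is the kinetic coefficient, and $\nu>0$. The force $F(\cdot)=F(x,t,\cdot)$ is smooth and globally Lipschitz continuous in the temperature. The coupling is called *variational* if $g=p$.

The corresponding sharp interface problem is

$$c(\partial_tu+v\cdot\nabla u)=\Delta u\quad\text{in }\Omega^\pm(t),\tag{1.4}$$

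$$\partial_tv+v\cdot\nabla v-\nu\Delta v+\nabla\pi=F(cu),\quad\operatorname{div}v=0\quad\text{in }\Omega^+(t),\qquad v=0\quad\text{in }\overline{\Omega^-(t)},\tag{1.5}$$

$$[u]=0,\qquad u=-\sigma(\kappa+\beta V),\qquad[\partial_nu]=-V\quad\text{on }\Gamma_t.\tag{1.6}$$

The closed hypersurface $\Gamma_t\neq\emptyset$ separates the solid $\Omega^-(t)$ from the liquid $\Omega^+(t)$, and $n$ is its normal pointing into the liquid. Moreover $V$ is the normal velocity, $\kappa=\operatorname{div}n$, $\sigma=\frac43$, and $[\cdot]$ is the liquid minus the solid trace. The velocity is continuous across $\Gamma_t$.

Without flow, convergence of phase field models to Stefan problems was proved by Soner [21] in a weak setting. Caginalp and Chen [8] proved it near smooth solutions, following the method of Alikakos, Bates and Chen [3]. For the Cahn–Hilliard equation, Dong [11] recently obtained the first order rate for general data of nearly optimal energy. Expansions of high order for two-fluid flows are justified in [1]. For drag penalizations of a given obstacle with a sharp mask we refer to [5, 9].

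In general the error of (1.1)–(1.3) is of first order. Karma and Rappel [19] found a value of $\tau$ which removes the first order term from the Gibbs–Thomson law. They also argued that $\varepsilon$ then need not be small compared with the capillary length. Almgren [4], Garcke and Stinner [16], and Chen, Caginalp and Eck [10] developed this into second order asymptotics. Beckermann, Diepers, Steinbach, Karma and Tong [7] calibrated the drag so that the no-slip condition holds at the centre of the layer. Hester, Couston, Favier, Burns and Vasil [17] derived second order accuracy with flow by formal expansions and confirmed it numerically, see also [18]. A numerical study without flow is contained in [6].

Where the method of [3, 8] applies, it turns such expansions into error bounds for solutions whose initial values agree with the expansion to high order. We know of no proof of second order accuracy that includes the flow, admits explicit initial data, or is uniform in the capillary length. The theorem below does the first two for general couplings and all three for variational ones.

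Let
$$q=\tanh,\qquad Q(\eta)=1-\eta^2,\qquad\Theta(\eta)=\eta-\eta^3/3,\qquad g_3=\tfrac12+\Theta/\sigma.$$
Then $q'=Q(q)$, $f'=QQ'$ and $\int_{\mathbb R}(q')^2=\sigma$. We make two assumptions.

**(A1)** The functions $p,g$ are smooth and map $[-1,1]$ into $[0,1]$. Moreover $p-\frac12$ and $g-\frac12$ are odd, $p(1)=g(1)=1$, $g'(\pm1)=0$, and
$$\tau=\frac1\sigma\int_{\mathbb R}p(q)\,(1-g(q))\,d\rho.\tag{1.7}$$

**(A2)** $K$ is smooth, $K(1)=0$, and on $(-1,1)$ we have $K'<0$ and $(1-\eta)|K'(\eta)|\le CK(\eta)$. The solution of $\omega''=K(q)\omega$, $\omega(-\infty)=0$, $\omega'(\infty)=1$ satisfies
$$\lim_{\rho\to\infty}(\omega(\rho)-\rho)=0.\tag{1.8}$$

We fix a solution of (1.4)–(1.6) on $[0,T_0]$ such that $\Gamma=\bigcup_t\Gamma_t\times\{t\}$ is smooth and $u,v,\pi$ are smooth up to the boundary of each phase. For the solvability of such problems see [12, 20].

Let $\Gamma_t(\delta)$ be the $\delta$-neighbourhood of $\Gamma_t$ and $\Gamma(\delta)=\bigcup_t\Gamma_t(\delta)\times\{t\}$. We take $\delta$ so small that $\Gamma_t(3\delta)$ is a tubular neighbourhood for all $t$. Let $d$ be a smooth function with $|\nabla d|\le1$ which equals the signed distance on $\Gamma(2\delta)$ and satisfies $\pm d\ge2\delta$ in the rest of $\Omega^\pm(t)$. Let $U$ be a smooth extension of $u|_\Gamma$ which is constant along normals in $\Gamma(2\delta)$. We set
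$$k(\rho)=\int_0^\rho\frac{(g_3-g)(q)}{Q(q)^2}\,d\rho',\qquad\varphi_\varepsilon^0=\tanh\Big(\frac d\varepsilon+\varepsilon U\,k\Big(\frac d\varepsilon\Big)\Big)\Big|_{t=0}.$$
The integrand is bounded, because $g_3-g$ has double zeros at $\pm1$.

**Theorem 1.1.** *Assume (A1), (A2) and let $M>0$. There are $C,\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. Let $\varphi_0\in H^2(\Omega)$ and $u_0,v_0\in H^1(\Omega)$ satisfy $\operatorname{div}v_0=0$ and*
$$\begin{gathered}|\varphi_0|\le1,\qquad|\varphi_0-\operatorname{sgn}d(\cdot,0)|\le Me^{-|d(\cdot,0)|/\varepsilon},\qquad\varepsilon\|\nabla\varphi_0\|_{L^\infty}+\|v_0\|_{H^1}\le M,\\ \|\varphi_0-\varphi^0_\varepsilon\|_{L^2}+\varepsilon\|\nabla(\varphi_0-\varphi^0_\varepsilon)\|_{L^2}\le M\varepsilon^2,\\ \|(u_0,v_0)-(u,v)|_{t=0}\|_{H^{-1}}+\varepsilon^{1/2}\|(u_0,v_0)-(u,v)|_{t=0}\|_{L^2}\le M\varepsilon^2.\end{gathered}\tag{1.9}$$
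*Then the strong solution of (1.1)–(1.3) with these data exists on $[0,T_0]$, and*
$$\|\varphi_\varepsilon-\tanh(d/\varepsilon)\|_{L^2(0,T_0;L^1)}+\sqrt c\,\|u_\varepsilon-u\|_{L^2(0,T_0;L^1)}+\|v_\varepsilon-v\|_{L^2(0,T_0;L^1)}\le C\varepsilon^2.\tag{1.10}$$
*The zero set of $\varphi_\varepsilon(\cdot,t)$ lies in $\Gamma_t(\delta)$ and meets every normal segment, and*
$$\Big(\int_0^{T_0}\!\!\int_{\Gamma_t}\sup\{r^2:\ |r|<\delta,\ \varphi_\varepsilon(s+rn,t)=0\}\,ds\,dt\Big)^{1/2}\le C\varepsilon^2.\tag{1.11}$$
*Moreover, there are $\gamma>0$ and $u_A,v_A$ with $|u_A-u|+|v_A-v|\le C(\varepsilon e^{-\gamma|d|/\varepsilon}+\varepsilon^2)$ such that*
$$\|(\sqrt c\,(u_\varepsilon-u_A),v_\varepsilon-v_A)\|_{L^2(0,T_0;L^2)}+\varepsilon^{1/2}\|(u_\varepsilon-u_A,v_\varepsilon-v_A)\|_{L^2(0,T_0;H^1)}\le C\varepsilon^2.\tag{1.12}$$
*The constants depend on $M,T_0,\delta,\nu,p,g,K,F$, on an upper bound for $\beta$, and on finitely many $C^j$-norms of the limit solution. If $g\ne p$, they also depend on a lower bound for $c$. If $g=p$, they do not.*

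**Remark 1.2.**

1. The data $(\varphi_\varepsilon^0,u|_{t=0},v|_{t=0})$ are admissible. For $g=g_3$ we have $\varphi^0_\varepsilon=\tanh(d/\varepsilon)$.
2. For $p=\frac12(1+\eta)$, formula (1.7) gives $\tau=\frac5{16}$ if $g=g_3$, and $\tau=\frac{47}{160}$ if $g'=\frac{15}{16}Q^2$. After rescaling these are the constants of [17] and [19].
3. For $K=2a_0^2(1-\eta)$ the profile $\omega$ is a multiple of $y^{a_0}\,{}_2F_1(a_0,a_0+1;2a_0+1;y)$, where $y=\frac12(1+q)$. Hence (1.8) reads $\psi(a_0)+\psi(a_0+1)=2\psi(1)$ with the digamma function $\psi$. The only positive root is the constant $1/a_0=1.5104\ldots$ of [17]. The drag function of [7] corresponds to $K=2.757\ldots\cdot(1-\eta)^2$.
4. The order in (1.10) is optimal if the wall shear $\partial_nv|_\Gamma$ does not vanish identically. Indeed, by (3.2) the $L^2L^1$-norm of $v_A-v$ on $\{|d|<\varepsilon\}$ is then of exact order $\varepsilon^2$. That of $v_\varepsilon-v_A$ is $O(\varepsilon^{5/2})$ by (1.12).
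5. We do not treat anisotropy, solutes, unequal conductivities, or the additional porosity weights in the momentum equation of [7].

Let us outline the proof. The data (1.9) allow displacements of the interface of order $\varepsilon^2$, which is too large for the usual argument by linearization around an approximate solution. We therefore rewrite (1.1) in terms of a defect $W=\varepsilon\nabla\varphi_\varepsilon-Z(\varphi_\varepsilon)\nabla d$, where $Z=Q+O(\varepsilon)$. The quantity $\varepsilon^{-1}\|W\|^2_{L^2}$ is a higher order version of the relative entropy of Fischer, Laux and Simon [14]. We then shift the profile by a height function which depends on the exact solution. Such a shift, together with a duality estimate for the velocity, was used by Abels and Liu [2] for a Stokes/Allen–Cahn system. Our height is an integral along normal lines, as in [11, 13].

Two further points are essential. First, for $g\ne p$ the energy estimate contains a term of highest order without a sign. The value (1.7), although determined by consistency alone, turns out to be always large enough to absorb it. Second, the energy estimate for the velocity loses a factor $\varepsilon^{1/2}$. We recover it from a Rellich type identity for the dual penalized problem.

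Section 2 contains notation and three inequalities. Section 3 treats the velocity and Section 4 the temperature and the phase field. The error estimates and the proof of Theorem 1.1 are given in Section 5.

## 2 Preliminaries

### 2.1 Coordinates and Conventions

We write $n=\nabla d$, $\rho=d/\varepsilon$, $\langle\rho\rangle=1+|\rho|$ and $I=(-\delta/\varepsilon,\delta/\varepsilon)$. Profiles such as $q$ are evaluated at $\rho$ if no argument is given. In $\Gamma_t(2\delta)$ we use the coordinates $x=s+rn(s)$, $s\in\Gamma_t$, in which $dx=(1+O(r))\,dr\,ds$. Smooth functions on $\Gamma$ are extended in the same way as $U$. We fix a cut-off $\chi=\chi(d)$ which equals $1$ on $\Gamma(\delta)$ and is supported in $\Gamma(2\delta)$.

Let $X_0(\cdot,t)$ be a smooth parametrization of $\Gamma_t$. Let $B$ be a smooth vector field which equals $\partial_t(X_0+rn(X_0))$ at the points $X_0+rn(X_0)$, $|r|<2\delta$, and put $D_t=\partial_t+B\cdot\nabla$. In $\Gamma(2\delta)$ we have $D_td=0$ and $B\cdot n=V=-\partial_td$, and $D_t$ commutes with integration along normal segments.

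The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For functions on $\Gamma_t$, $\|\cdot\|$ is the norm of $L^2(\Gamma_t)$. The symbols $\lesssim$, $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ and are uniform in the sense of Theorem 1.1.

Outside $\Gamma(\delta)$ we have $|\rho|\ge\delta/\varepsilon$. We will restrict integrals to $\Gamma_t(\delta)$, and integrate by parts there, only when the integrand contains a factor $O(e^{-|\rho|})$. The exterior and boundary contributions then have exponentially small coefficients and are covered by the displayed error terms.

### 2.2 Inequalities on Normal Lines

**Lemma 2.1.** *Let $\gamma>0$ and $\Sigma=\{-1<\rho<0\}$. For functions $y$ on $\Omega$,*
$$\|e^{-\gamma|\rho|}y\|\lesssim\varepsilon^{1/2}\|y\|_{H^1},\tag{2.1}$$
$$\|\langle\rho\rangle^{-j-1}y\|\lesssim\|y\|_{L^2(\Sigma)}+\varepsilon^j\|y\|_{H^j},\qquad j=1,2.\tag{2.2}$$
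*In particular $|R|\lesssim\varepsilon e^{-\gamma|\rho|}+\varepsilon^2$ implies $\|R\|_{H^{-1}}\lesssim\varepsilon^2$. For functions $y$ on $I$,*
$$\|y\|_{H^1(I)}\lesssim\|y'+2qy\|_{L^2(I)}+\Big|\int_Iq'y\,d\rho\Big|.\tag{2.3}$$

**Proof.** Estimate (2.1) follows from $\int_{\Gamma_t}\sup_{|r|<\delta}|y|^2ds\lesssim\|y\|_{H^1}^2$.

On a normal segment Taylor's formula gives
$$|y(\rho)|^2\lesssim\langle\rho\rangle^{2j-1}\Big(\int_{-1}^0|y|^2+\int_I|\partial_\rho^jy|^2\Big).$$
Multiplying by $\langle\rho\rangle^{-2j-2}$ and integrating yields (2.2) in $\Gamma_t(\delta)$. Outside this set the weight is $O(\varepsilon^{j+1})$.

Finally,
$$y(\rho)=y(0)q'(\rho)+\int_0^\rho\frac{q'(\rho)}{q'(\rho')}(y'+2qy)(\rho')\,d\rho'.$$
The kernel is at most $4e^{-2|\rho-\rho'|}$, so the integral operator is bounded on $L^2(I)$. Integrating against $q'$ bounds $y(0)$, and (2.3) follows. ∎

## 3 Approximation of the Navier–Stokes System

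### 3.1 The Approximate Velocity

**Proposition 3.1.** *There are $\gamma\in(0,1]$, a divergence free $v_A$ with $v_A(t)\in H^2$, and a Lipschitz function $\pi_A$ such that*
$$|v_A-v|\lesssim\varepsilon e^{-\gamma|\rho|}+\varepsilon^2,\qquad|v_A|\lesssim\varepsilon\langle\rho\rangle,\qquad|\nabla v_A|+|\partial_tv_A|\lesssim1,$$
*and*
$$R_v:=\partial_tv_A+v_A\cdot\nabla v_A-\nu\Delta v_A+\nabla\pi_A+\nu\varepsilon^{-2}K(q)v_A-F(cu)=O(e^{-\gamma|\rho|}+\varepsilon^2).\tag{3.1}$$

**Proof.** *Step 1: the seepage flow in the solid.* Let $\Omega_j^+(t)$ be the components of the liquid. Let $\pi^-$ minimize $\int_{\Omega^-(t)}|F(cu)-\nabla\pi^-|^2$ among the functions for which $\pi^--\pi$ equals some constant $c_j$ on each $\partial\Omega_j^+(t)$, with $c_1=0$. The minimizer is unique since $\Omega$ is connected, and it is smooth in $(x,t)$ by elliptic regularity. We put $\pi_A=\pi^-$ in the solid and $\pi_A=\pi+c_j(t)$ in $\Omega^+_j(t)$.

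By the Euler–Lagrange equations,
$$v_D=\frac{F(cu)-\nabla\pi^-}{\nu K(-1)}$$
is divergence free in the solid and has zero flux through every $\partial\Omega^+_j(t)$. Extend $v_D$ smoothly to $\Omega$. Its divergence vanishes to infinite order on $\Gamma_t$ and has mean zero on each $\Omega_j^+(t)$. We remove it with Bogovskii's operator, a right inverse of the divergence which maps mean free $H^l_0$-functions boundedly into $H^{l+1}_0$ [15, Section III.3]. This can be done smoothly in $t$ after a Piola transformation to the domain at $t=0$. Thus $v_D$ is smooth and divergence free on $\Omega\times[0,T_0]$.

*Step 2: the layer.* By (1.8), $\omega_0=\omega-\max(\rho,0)$ and its derivatives for $\rho\ne0$ decay exponentially. By convexity $\omega_0>0$. Let $\omega_1=\int_{-\infty}^\rho\omega_0$ and $b=\chi\,\partial_nv|_\Gamma$, with the trace from the liquid. Since $v=0$ and $\operatorname{div}v=0$ on $\Gamma$, we have $b\cdot n=0$. Define
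$$v_A=v+\varepsilon^2\operatorname{div}\big(\omega_1(\rho)(b\otimes n-n\otimes b)\big)+\varepsilon^2v_D=v+\varepsilon\omega_0b+\varepsilon^2(\omega_1b_1+v_D),\tag{3.2}$$
where $b_1=\operatorname{div}(b\otimes n-n\otimes b)$. This field is divergence free. It is $C^1$ across $\Gamma$, since the jumps of the normal derivatives of $v$ and $\varepsilon\omega_0b$ cancel. The pointwise bounds for $v_A$ follow from (3.2), and it suffices to compute $R_v$ off $\Gamma$.

Up to $O(e^{-\gamma|\rho|}+\varepsilon^2)$, replacing $v$ by $v_A$ changes the first three terms of (3.1) only by $-\nu\varepsilon^{-1}\omega''b$. In the liquid $v=db+O(d^2)$, so with the same accuracy
$$\nu\varepsilon^{-2}K(q)v_A=\nu\varepsilon^{-1}K(q)\omega b+\nu K(-1)v_D1_{\{d<0\}}.$$
Now (3.1) follows from $\omega''=K(q)\omega$, from (1.5), and from the definition of $v_D$. ∎

### 3.2 The Dual Problem

Let $K_\varepsilon=K(q(\rho))$ and $\mathcal Sy=-\nu\Delta y+\nu\varepsilon^{-2}K_\varepsilon y$.

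**Proposition 3.2.** *Let $T\le T_0$ and $G\in L^2(0,T;L^2)$. The solution of*
$$-\partial_ty-v_A\cdot\nabla y+(\nabla v_A)^Ty+\mathcal Sy+\nabla\tilde\pi=G,\qquad\operatorname{div}y=0,\qquad y(T)=0$$
*satisfies*
$$\|y\|_{L^\infty(0,T;H^1)}+\varepsilon^{-3/2}\|\langle\rho\rangle^{-3}y\|_{L^2(0,T;L^2)}\lesssim\|G\|_{L^2(0,T;L^2)}.$$

**Proof.** Assume $\|G\|_{L^2L^2}=1$ and put $\mathfrak a=(\mathcal Sy,y)$. Testing with $y$ gives $\sup_t\|y\|^2+\int_0^T\mathfrak a\lesssim1$.

For a smooth field $\Xi$, the field
$$\mathcal L_\Xi y=\Xi\cdot\nabla y-y\cdot\nabla\Xi+y\operatorname{div}\Xi$$
is divergence free. Integration by parts shows
$$(\mathcal Sy,\mathcal L_\Xi y)=-\frac{\nu}{2\varepsilon^2}\int_\Omega(\Xi\cdot\nabla K_\varepsilon)|y|^2+O(\mathfrak a+\|y\|^2).\tag{3.3}$$
Testing the equation with $-\partial_ty-\mathcal L_By$ therefore yields
$$\frac12\|\partial_ty\|^2-\frac12\frac{d\mathfrak a}{dt}+\frac\nu{2\varepsilon^2}\int_\Omega(D_tK_\varepsilon)|y|^2\lesssim\mathfrak a+\|y\|^2+\|G\|^2.$$
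The function $D_tK_\varepsilon$ vanishes on $\Gamma(2\delta)$ and is exponentially small elsewhere. Hence $\sup_t\mathfrak a+\|\partial_ty\|^2_{L^2L^2}\lesssim1$. Consequently $\mathcal Sy+\nabla\tilde\pi$ is bounded in $L^2L^2$.

We test this last expression with $\mathcal L_ny$. Since $K'\le0$, (3.3) gives
$$\int_0^T\!\!\int_\Omega|n|^2|K'(q)|\,q'\,|y|^2\lesssim\varepsilon^3.\tag{3.4}$$
Next we test it with the divergence free field $-\Delta y$. By Young's inequality,
$$\|\Delta y\|_{L^2L^2}^2\lesssim1+\varepsilon^{-2}\int_0^T\!\!\int_\Omega\frac{|\nabla K_\varepsilon|^2}{K_\varepsilon}|y|^2.$$
By (A2), $|\nabla K_\varepsilon|^2/K_\varepsilon\lesssim\varepsilon^{-2}|n|^2|K'(q)|q'$. So (3.4) implies $\|y\|_{L^2H^2}\lesssim\varepsilon^{-1/2}$. The weight in (3.4) is bounded below on $\Sigma$, and (2.2) with $j=2$ completes the proof. ∎

## 4 Approximation of the Phase Field Part

### 4.1 The Approximate Temperature

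For a function $\lambda=\lambda(t)$ we set
$$\Psi(\rho)=\Psi(\rho,x,t)=q\big(\rho+\varepsilon Uk(\rho)+\varepsilon\lambda\big),\qquad\varphi_A=\Psi(d/\varepsilon),\qquad\Lambda(\rho)=\int_{-\infty}^\rho p(q).$$
The shift $\lambda$ serves to match the total enthalpy $\int_\Omega(cu_\varepsilon+p(\varphi_\varepsilon))$, which (1.2) conserves.

**Proposition 4.1.** *There are $\lambda$ with $\|\lambda\|_{C^1}\lesssim1$ and a smooth $u_A$ with $|u_A-u|\lesssim\varepsilon e^{-|\rho|}+\varepsilon^2$ such that*
$$u_A=U+\varepsilon\big(\rho\,\partial_nu^-|_\Gamma-V\Lambda\big)+O(\varepsilon^2\langle\rho\rangle^2)\quad\text{in }\Gamma(2\delta),\tag{4.1}$$
$$R_u:=c(\partial_tu_A+v_A\cdot\nabla u_A)+\partial_tp(\varphi_A)-\Delta u_A\quad\text{satisfies}\quad\|R_u\|_{H^{-1}}\lesssim\varepsilon^2,\tag{4.2}$$
$$\int_\Omega\big(cu_A+p(\varphi_A)\big)=\int_\Omega\big(cu_0+p(\varphi_0)\big)+O(\varepsilon^3).\tag{4.3}$$
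*Here $u^\pm$ are smooth extensions of $u|_{\Omega^\pm}$.*

**Proof.** First let $\lambda$ be any function bounded in $C^1$. Write $u^+-u^-=da$ with smooth $a$, so that $a=-V$ on $\Gamma$. Both $u^\pm$ satisfy $(c\partial_t-\Delta)u^\pm=0$ on $\Gamma$, since $v=0$ there. Hence
$$cVa+a\Delta d+2\partial_na=0\quad\text{on }\Gamma.\tag{4.4}$$
Let $\Lambda_0=\Lambda-\max(\rho,0)$ and $P=\Lambda''$. By (A1) both are even and $O(e^{-2|\rho|})$. Let $\varphi_1=q'\,(Uk+\lambda)$. Off $\Gamma$, and up to $O(\varepsilon e^{-|\rho|})$,
$$(c\partial_t-\Delta)(\varepsilon\Lambda_0a)=-\varepsilon^{-1}Pa-\Lambda_0'\,(cVa+a\Delta d+2\partial_na),$$
$$\partial_tp(\varphi_A)=-\varepsilon^{-1}VP-V\partial_\rho(p'(q)\varphi_1).$$
By (4.4) and Taylor's formula, the sum of these expressions is $G_u+O(\varepsilon e^{-|\rho|})$, where
$$G_u=-\rho P\,\partial_na|_\Gamma-V\partial_\rho(p'(q)\varphi_1).$$
Since $\int_{\mathbb R}G_u\,d\rho=0$, there is a bounded $u_2(\rho,x,t)$ with $\partial_\rho^2u_2=G_u$ and $\partial_\rho u_2=O(e^{-|\rho|})$. We subtract a function of $t$, bounded in $C^1$, so that $\int_\Omega u_2(d/\varepsilon,x,t)\,dx=0$. Put
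$$u_A=u+\varepsilon\Lambda_0a+\varepsilon^2u_2=u^-+\varepsilon\Lambda a+\varepsilon^2u_2.$$
This function is smooth and satisfies (4.1). We have $(c\partial_t-\Delta)(\varepsilon^2u_2)=-G_u+O(\varepsilon e^{-|\rho|}+\varepsilon^2)$. The convection terms contribute $c(v_A-v)\cdot\nabla u_A+cv\cdot\nabla(u_A-u)$, where $|v|\lesssim|d|$. Altogether $|R_u|\lesssim\varepsilon e^{-\gamma|\rho|/2}+\varepsilon^2$, which gives (4.2).

It remains to choose $\lambda$. Let $\mu(t)$ be the integral on the right of (4.3) minus the integral on the left, computed with $\lambda=0$. Then $\mu(0)=O(\varepsilon^2)$ by (1.9), and $\mu'=-\int_\Omega R_u=O(\varepsilon^2)$. The integral of $u_A$ does not depend on $\lambda$, while that of $p(\varphi_A)$ increases by $\varepsilon^2\lambda|\Gamma_t|+O(\varepsilon^3)$. So $\lambda=\mu/(\varepsilon^2|\Gamma_t|)$ has the required properties. ∎

### 4.2 A First Order Form of the Phase Field Equation

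From now on we write $\varphi=\varphi_\varepsilon$, $w=u_\varepsilon-u_A$ and $z=v_\varepsilon-v_A$.

The function $Z_1=(g_3-g)/Q$ is smooth and odd, vanishes at $\pm1$, and satisfies
$$(QZ_1)'=Q/\sigma-g'.\tag{4.5}$$
With $\kappa_1=\partial_n\Delta d|_\Gamma$ let
$$G_\varphi(\eta,\rho)=U^2Z_1(\eta)\big(Z_1'(\eta)-\sigma^{-1}\big)+Q(\eta)(\kappa_1\rho+\tau V)+g'(\eta)\big(\rho\,\partial_nu^-|_\Gamma-V\Lambda(\rho)\big).$$
By parity, integration by parts and (1.7),
$$\int_{\mathbb R}q'\,G_\varphi(q,\rho)\,d\rho=V\Big(\tau\sigma-\int_{\mathbb R}\Lambda\,\partial_\rho g(q)\,d\rho\Big)=0.$$
Therefore $Z_2=-(q')^{-1}\int_{-\infty}^\rho q'G_\varphi(q,\cdot)$ is $O(\langle\rho\rangle e^{-2|\rho|})$, together with its derivatives. It solves
$$\partial_\rho Z_2+Q'(q)Z_2+G_\varphi(q,\rho)=0.\tag{4.6}$$

We define
$$Z(\eta)=Q(\eta)+\varepsilon UZ_1(\eta)+\varepsilon^2Z_2(\rho,x,t),\qquad W[y]=\varepsilon\nabla y-Z(y)n,\qquad W=W[\varphi].$$
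Below, $Z$ and its partial derivatives are evaluated at $\eta=\varphi$ unless another argument is shown. The linearization of $W[\cdot]$ at $\varphi$ and its adjoint are
$$Ay=\varepsilon\nabla y-Z_\eta\,y\,n,\qquad A^*W=-\varepsilon\operatorname{div}W-Z_\eta\,n\cdot W.$$

**Lemma 4.2.** *Equation (1.1) can be written as*
$$\alpha\varepsilon^2D_t\varphi+A^*W=\varepsilon g'(\varphi)w+S.\tag{4.7}$$
*If $0\le Q(\varphi)\lesssim e^{-|\rho|}$, then*
$$|S|\lesssim\varepsilon|W|+\varepsilon^2\langle\rho\rangle|\varphi-q|+\varepsilon^3e^{-|\rho|/2},\tag{4.8}$$
$$D_tW=AD_t\varphi+O(|W|+\varepsilon e^{-|\rho|}),\qquad A(Q(\varphi))=Q'(\varphi)W+O(\varepsilon e^{-|\rho|}).\tag{4.9}$$

**Proof.** Multiply (1.1) by $\varepsilon$ and insert $\varepsilon\nabla\varphi=W+Zn$. This gives (4.7) with $S=\alpha\varepsilon B\cdot W+S_0$, where
$$S_0=ZZ_\eta|n|^2-(QQ')(\varphi)+\varepsilon n\cdot\nabla_xZ+\varepsilon Z(\Delta d+\alpha B\cdot n)+\varepsilon g'(\varphi)u_A.$$
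Outside $\Gamma(2\delta)$ each term is $O(e^{-|\rho|})$, which suffices there. In $\Gamma(2\delta)$, (1.6) gives
$$\Delta d+\alpha V=-U/\sigma+\varepsilon(\kappa_1\rho+\tau V)+O(\varepsilon^2\rho^2).$$
Using also (4.1), we find
$$S_0=\varepsilon U\big[(QZ_1)'-Q/\sigma+g'\big](\varphi)+\varepsilon^2\big[\partial_\rho Z_2+Q'(\varphi)Z_2+G_\varphi(\varphi,\rho)\big]+O(\varepsilon^3\langle\rho\rangle^2e^{-|\rho|}).$$
The first bracket vanishes by (4.5). The second is $O(\langle\rho\rangle|\varphi-q|)$ by (4.6). This proves (4.8).

Commuting $D_t$ with $\nabla$ gives
$$D_tW=AD_t\varphi-(\nabla B)^TW-Z\nabla D_td-(D_tZ)n,$$
where $D_tZ$ is taken at fixed $\eta$. The last two terms are $O(\varepsilon e^{-|\rho|})$, since $D_td=0$ on $\Gamma(2\delta)$. Finally, $A(Q(\varphi))=Q'W+(Q'Z-Z_\eta Q)n$, and the terms of order one in the bracket cancel. ∎

We will also need the defect of a shifted profile. The definition of $k$ gives $\partial_\rho\Psi=Q(\Psi)+\varepsilon UZ_1(\Psi)+O(\varepsilon^2e^{-|\rho|})$. Hence, for any function $H$ with $|H|\le1$,
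$$W[\Psi(\rho+H)]=\partial_\rho\Psi(\rho+H)\,\varepsilon\nabla H+O(\varepsilon^2e^{-|\rho|}).\tag{4.10}$$

## 5 Estimates for the Difference of Exact and Approximate Solutions

For fixed $\varepsilon$, maximal $L^2$-regularity and the contraction principle give a unique local strong solution with
$$\varphi\in H^1_tH^1_x\cap L^2_tH^3_x,\qquad u_\varepsilon,v_\varepsilon\in H^1_tL^2_x\cap L^2_tH^2_x.$$
It satisfies $|\varphi|\le1$, because $f'(\pm1)=g'(\pm1)=0$. It can be continued as long as $\|u_\varepsilon\|_{L^2H^1}$ and $\|v_\varepsilon\|_{L^\infty H^1}$ stay finite.

In Sections 5.1–5.4 we work on an interval $[0,T]$, $T\le T_0$, on which
$$\|\varphi-q\|_{L^\infty}\le\varepsilon^{1/50},\qquad\|W\|\le\varepsilon,\qquad\|z\|_{L^3}\le\varepsilon^{1/2},\qquad\|w\|_{L^2(0,T;H^1)}\le\varepsilon^{5/4}.\tag{5.1}$$
All constants are independent of $T$.

### 5.1 Pointwise Estimates

**Lemma 5.1.** *We have $|\varphi-\operatorname{sgn}d|\lesssim e^{-|\rho|}$ and $|\varphi(x,t)-\varphi(\tilde x,t)|\lesssim(|x-\tilde x|/\varepsilon)^{1/4}$.*

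**Proof.** We use the variables $x'=x/\varepsilon$ and $t'=t/(\alpha\varepsilon^2)$. In these variables $|\nabla\rho|\le1$ and $|\partial_{t'}\rho|\lesssim\varepsilon$. Since $\alpha\ge\tau\varepsilon$, (5.1) gives
$$\|\varepsilon w\|_{L^2_{t'}L^6_{x'}}\lesssim\varepsilon(\alpha\varepsilon^2)^{-1/2}\varepsilon^{-N/6}\varepsilon^{5/4}\lesssim\varepsilon^{1/4}.$$
Let $y=1-\varphi$. For $\rho\ge2$ we have $\varphi\ge0.9$, hence $f'(\varphi)\le-3.4y$. Also $|g'(\varphi)|\lesssim y$ everywhere. Therefore
$$(\partial_{t'}-\Delta+3)y\le Ce^{-\rho}+C\varepsilon|w|y.$$
If $\mathcal G_{t'}$ is the heat kernel, then $e^{-3t'+|x'|+C\varepsilon t'}\mathcal G_{t'}(x')\lesssim e^{-t'}\mathcal G_{3t'}(x')$. The right-hand side, also after periodization, is bounded in $L^1_{t'}L^1_{x'}\cap L^2_{t'}L^{6/5}_{x'}$. So Duhamel's formula and (1.9) give
$$\sup e^\rho y\le C+C\varepsilon^{1/4}\sup e^\rho y.$$
Thus $1-\varphi\lesssim e^{-\rho}$, and $1+\varphi\lesssim e^\rho$ follows in the same way.

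Next, $(\partial_{t'}-\Delta+1)\varphi$ is bounded in $L^\infty+L^2_{t'}L^6_{x'}$, and $\varphi_0$ is uniformly Lipschitz continuous in $x'$. The heat semigroup maps $L^6$ and $L^\infty$ to $C^{1/4}$ with norm $\lesssim1+(t')^{-3/8}$. This is square integrable at $0$, so Duhamel's formula gives the Hölder estimate. ∎

### 5.2 The Height Function

We define, for $s\in\Gamma_t$,
$$h(s,t)=\frac1\sigma\int_{-\delta}^\delta\big(\Theta(\varphi)-\Theta(\varphi_A)\big)(s+rn,t)\,dr,$$
and on $\Omega$
$$H=\chi h/\varepsilon,\qquad\Phi=\Psi(\rho+H),\qquad\zeta=\varphi-\Phi.$$
By (5.1) and Lemma 5.1, $H$ and $\zeta$ are $o(1)$ uniformly, and $|\zeta|\lesssim e^{-|\rho|}$.

The enthalpy error is $e=cw+p(\varphi)-p(\varphi_A)$. Its mean $\bar e$ is $O(\varepsilon^3)$ by (4.3). Let $\xi$ be the mean free solution of $-\Delta\xi=e-\bar e$. We measure the errors by
$$X^2=\|h\|_{H^1(\Gamma_t)}^2+\varepsilon^{-1}\|W\|^2+c\|w\|^2+\varepsilon^4,\qquad Y^2=\alpha\varepsilon^2\|D_t\varphi\|^2+\varepsilon\|\nabla w\|^2.$$

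The tangential parts of $W$ and $\varepsilon\nabla\varphi$ coincide, and we denote them by $W_{\rm tan}$. The tangential derivatives of $\varphi_A$ and $D_t\varphi_A$ are $O(\varepsilon e^{-|\rho|})$. Differentiating $h$ therefore gives
$$\sigma\nabla_\Gamma h=\int_IQ(\varphi)\big(W_{\rm tan}+O(\varepsilon|\rho||W|)\big)d\rho+O(\varepsilon^2),\qquad\sigma D_th=\int_{-\delta}^\delta Q(\varphi)D_t\varphi\,dr+O(\varepsilon^2).\tag{5.2}$$

**Lemma 5.2.** *On almost every normal segment,*
$$\|\zeta\|_{H^1(I)}\lesssim\|W\|_{L^2(I)}+\varepsilon^2.\tag{5.3}$$
*Moreover,*
$$\|\zeta\|+\varepsilon^{1/2}\|\nabla_\Gamma h\|\lesssim\|W\|+\varepsilon^{5/2}\lesssim\varepsilon^{1/2}X,\tag{5.4}$$
$$\varepsilon^{1/2}\|\nabla\zeta\|+\varepsilon^{1/2}\|\langle\rho\rangle^4(\varphi-q)\|+\varepsilon^{-3/2}\|S\|\lesssim X.\tag{5.5}$$

**Proof.** By Taylor's formula and (4.10),
$$W=W[\Phi]+A\zeta+O(\zeta^2),\qquad\|W[\Phi]\|\lesssim\varepsilon^{1/2}(\|h\|_{H^1}+\varepsilon^2).\tag{5.6}$$
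In $\Gamma(\delta)$ we have $\partial_nH=0$. So the normal component of (5.6) reads
$$\partial_\rho\zeta+2q\zeta=n\cdot W+o(1)\zeta+O(\varepsilon^2e^{-|\rho|}).$$
The integral over $\mathbb R$ of $\Theta(\Psi(\rho+H))-\Theta(\Psi(\rho))$ equals $\sigma H$. By the definition of $h$, the integral $\int_I(\Theta(\varphi)-\Theta(\Phi))\,d\rho$ is therefore exponentially small. Its integrand is $\bar Q\zeta$, where $\bar Q-q'$ is both $o(1)$ and $O(e^{-|\rho|})$. Hence
$$\Big|\int_Iq'\zeta\Big|\le o(1)\|\zeta\|_{L^2(I)}+C\varepsilon^2,$$
and (2.3) gives (5.3). Integration over $\Gamma_t$ and (5.2) give (5.4).

The bound for $\nabla\zeta$ follows from (5.6). Next, $\varphi-q=\zeta+O((|H|+\varepsilon)e^{-|\rho|})$. Splitting at $|\rho|=\varepsilon^{-1/8}$ and using $|\zeta|\lesssim e^{-|\rho|}$, we get
$$\|\langle\rho\rangle^4\zeta\|\lesssim\varepsilon^{-1/2}\|\zeta\|+\varepsilon^2\lesssim X.$$
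This proves the weighted bound. The bound for $S$ then follows from (4.8). ∎

**Lemma 5.3.** *We have*
$$\varepsilon^{1/2}\|w\|_{H^1}\lesssim X+Y,\tag{5.7}$$
$$X^2\lesssim\|\nabla_\Gamma h\|^2+c\|w\|^2+\|h\|^2+\varepsilon Y^2+\varepsilon^4.\tag{5.8}$$
*For every $\theta>0$ there is $C_\theta$ such that, for small $\varepsilon$,*
$$\|h\|\le\theta X+C_\theta(\|\nabla\xi\|+\varepsilon^2).\tag{5.9}$$

**Proof.** *Proof of (5.7).* Test (4.7) with $Q(\varphi)$. By (4.9), (5.5) and $\|W\|\le\varepsilon$,
$$\varepsilon\big|(w,(g'Q)(\varphi))\big|\lesssim\alpha\varepsilon^{5/2}\|D_t\varphi\|+\|W\|^2+\varepsilon^{3/2}\|W\|+\varepsilon^2X\lesssim\varepsilon^{3/2}(X+Y).$$
The function $\varepsilon^{-1}(g'Q)(\varphi)$ is bounded in $H^{-1}$ and has integral $|\Gamma_t|+o(1)$. So Poincaré's inequality gives (5.7).

*Proof of (5.8).* From (4.7), (2.1), (5.5) and (5.7) we get $\|A^*W\|\lesssim\varepsilon(X+Y)$. Multiplying (5.6) by $W$ gives
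$$\|W\|^2\le\|W\|\|W[\Phi]\|+\|A^*W\|\|\zeta\|+o(1)\|W\|\|\zeta\|.$$
With (5.4) this yields $\varepsilon^{-1}\|W\|^2\lesssim\|h\|^2_{H^1}+\varepsilon(X+Y)^2+\varepsilon^4$, and (5.8) follows.

*Proof of (5.9).* Let $\chi_1=\chi(d/\theta_1)$ with fixed $\theta_1\in(0,1)$. The integral over $\mathbb R$ of $p(\Psi(\rho+H))-p(\Psi(\rho))$ equals $H$. Hence
$$(1+o(1))\|h\|^2=(p(\Phi)-p(\varphi_A),\chi_1h)=(e-cw-p(\varphi)+p(\Phi),\chi_1h).$$
By (5.4), the right-hand side is at most $C(\theta_1)(\|\nabla\xi\|+\varepsilon^3)X+C(\theta_1^{1/2}+\varepsilon^{1/2})X^2$. It remains to choose $\theta_1$ small. ∎

### 5.3 The Error in the Velocity

**Lemma 5.4.** *Let $t\le T$ and $\mathcal I=(\varepsilon^4+\int_0^tX^2)^{1/2}$. With all time norms taken over $(0,t)$,*
$$\|z\|_{L^2L^2}+\varepsilon^{1/2}\big(\|z\|_{L^\infty L^2}+\|z\|_{L^2H^1}\big)\lesssim\mathcal I,\qquad\|z\|_{L^\infty H^1}\lesssim1+\varepsilon^{-3/2}\mathcal I.$$

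**Proof.** We have
$$\partial_tz+v_A\cdot\nabla z+z\cdot\nabla v_A+z\cdot\nabla z-\nu\Delta z+\nabla\tilde\pi+\nu\varepsilon^{-2}K(\varphi)z=G_1+G_2,$$
where
$$G_1+G_2=F(cu_\varepsilon)-F(cu)-R_v-\nu\varepsilon^{-2}(K(\varphi)-K(q))v_A.$$
By Propositions 3.1 and 4.1 and by (5.5), the splitting can be chosen such that
$$\|G_1\|\lesssim X,\qquad\|\langle\rho\rangle^3G_2\|\lesssim\varepsilon^{-3/2}X.$$
By (1.9), $\|z(0)\|_{H^{-1}}+\varepsilon^{1/2}\|z(0)\|\lesssim\varepsilon^2$ and $\|z(0)\|_{H^1}\lesssim1$.

By (5.1), $K(\varphi)$ is bounded below on $\Sigma$. So (2.2) gives
$$\varepsilon^{-1}\|\langle\rho\rangle^{-2}z\|\lesssim\mathcal N:=\|z\|_{H^1}+\varepsilon^{-1}\|K(\varphi)^{1/2}z\|.$$
Thus $|(G_2,z)|\lesssim\varepsilon^{-1/2}X\mathcal N$. Testing with $z$ and using Gronwall's inequality, we obtain
$$\|z\|_{L^\infty L^2}+\|\mathcal N\|_{L^2(0,t)}\lesssim\varepsilon^{-1/2}\mathcal I.\tag{5.10}$$

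Next we test with $-\Delta z$. The term $\|z\cdot\nabla z\|\lesssim\|z\|_{L^3}\|z\|_{H^2}$ is absorbed by (5.1). The other convection terms, the drag term and $G_1+G_2$ are $O(\varepsilon^{-3/2}\mathcal I)$ in $L^2L^2$. This gives the bound in $L^\infty H^1$.

Finally, we replace $K(\varphi)$ by $K(q)$ on the left of the equation. This adds $G_3=\nu\varepsilon^{-2}(K(q)-K(\varphi))z$ to the right. By Lemma 5.1,
$$\|\langle\rho\rangle^3G_3\|\lesssim\varepsilon^{-2}\|\langle\rho\rangle^{-2}z\|\lesssim\varepsilon^{-1}\mathcal N.$$
Let $y$ solve the dual problem on $(0,t)$ with right-hand side $z$. Then
$$\|z\|_{L^2L^2}^2=(z(0),y(0))+\int_0^t\big[(G_1+G_2+G_3,y)+(z\otimes z,\nabla y)\big].$$
By (5.1) and (5.10), $\|z\otimes z\|_{L^2L^2}\lesssim\|z\|_{L^\infty L^3}\|z\|_{L^2H^1}\lesssim\mathcal I$. Proposition 3.2 now bounds every term on the right by $C\mathcal I\|z\|_{L^2L^2}$. ∎

### 5.4 Two Energy Inequalities

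The enthalpy error satisfies
$$\partial_te-\Delta w=\mathcal F:=-R_u-c\operatorname{div}(v_Aw+zw+zu_A),\qquad\|\mathcal F\|_{H^{-1}}\lesssim X+Y+\|z\|.\tag{5.11}$$
Here we used (4.2), and $\|zw\|\lesssim\varepsilon^{1/2}\|w\|_{H^1}$ together with (5.7).

**Lemma 5.5.** *The energy $E_0=\frac12\|\nabla\xi\|^2+\frac12\alpha\sigma\|h\|^2$ satisfies*
$$\frac{dE_0}{dt}+\sigma\|\nabla_\Gamma h\|^2+c\|w\|^2\le o(1)(X^2+Y^2)+C(X+Y+\|z\|)(\|h\|+\|\nabla\xi\|+\varepsilon^2).$$

**Proof.** We write $\approx$ for equality up to terms bounded by the right-hand side. Testing (5.11) with $\xi$, and using $\bar e=O(\varepsilon^3)$ and (5.7), gives
$$\frac12\frac d{dt}\|\nabla\xi\|^2+c\|w\|^2\approx-(w,p(\varphi)-p(\varphi_A)).\tag{5.12}$$

Now test (4.7) with $\varepsilon^{-1}Q(\varphi)H$, and note that $\|e^{-|\rho|}H\|\lesssim\varepsilon^{-1/2}\|h\|$. The term with $S$ is $O(X\|h\|)$. By (5.2), and since the Jacobian is $1+O(r)$, the time derivative contributes
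$$\alpha(Q(\varphi)D_t\varphi,\chi h)=\alpha\sigma\int_{\Gamma_t}hD_th+O\big(\alpha(\varepsilon^2+\varepsilon^{3/2}\|D_t\varphi\|)\|h\|\big)\approx\frac{\alpha\sigma}2\frac d{dt}\|h\|^2.$$
Furthermore $A(Q(\varphi)H)=Q(\varphi)\nabla(\chi h)+HA(Q(\varphi))$. By (4.9) the second summand contributes $o(1)X^2+O(X\|h\|)$. By (5.2) the first contributes
$$\varepsilon^{-1}(W,Q(\varphi)\nabla(\chi h))=\sigma\|\nabla_\Gamma h\|^2+O(\varepsilon X^2+\varepsilon^2X).$$
Adding (5.12), we obtain
$$\frac{dE_0}{dt}+\sigma\|\nabla_\Gamma h\|^2+c\|w\|^2\approx-\big(w,\ p(\varphi)-p(\varphi_A)-(g'Q)(\varphi)H\big).$$

To estimate the right-hand side, let
$$\Pi=\int_\rho^{\rho+H}p(\Psi)\,d\rho'-Hg(\Phi).$$
Since $p(\pm1)=g(\pm1)$, we have $|\Pi|\lesssim|H|e^{-|\rho|}$. In $\Gamma(\delta)$ we have $\partial_\rho\Phi=(1+O(\varepsilon))Q(\Phi)$, and so
$$p(\varphi)-p(\varphi_A)-(g'Q)(\varphi)H=\varepsilon\partial_n\Pi+\big(p(\varphi)-p(\Phi)\big)+O\big((|\zeta|+|h|)e^{-|\rho|}\big).$$
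After integration by parts, the first term contributes $O(\varepsilon\|\Pi\|\|w\|_{H^1})=O(\|h\|(X+Y))$. By (2.1), (5.4) and (5.7), the last term contributes $O(\varepsilon^{1/2}X(X+Y))$. If $g=p$, the middle term has the same form as the last, because $p'(\pm1)=0$. If $g\ne p$, then $\|w\|\lesssim X$, and the middle term contributes $O(\|w\|\|\zeta\|)=O(\varepsilon^{1/2}X^2)$ on all of $\Omega$. ∎

For the second inequality let $m=p-g$ and
$$\tilde w=w+c^{-1}\big(m(\varphi)-m(\Phi)\big).$$
For $g=p$ this is $w$. Otherwise $c$ is bounded below, and we use
$$\nabla(m(\varphi)-m(\Phi))=\varepsilon^{-1}(m'(\varphi)-m'(\Phi))(W+Zn)+m'(\Phi)\nabla\zeta.$$
In both cases Lemma 5.2 and (5.7) give
$$\varepsilon^{-1/2}\|\tilde w-w\|+\varepsilon^{1/2}\|\nabla(\tilde w-w)\|\lesssim X,\qquad\varepsilon^{1/2}\|\tilde w\|_{H^1}\lesssim X+Y.\tag{5.13}$$

**Lemma 5.6.** *The energy $E_1=\frac12\|W\|^2+\frac12c\varepsilon\|\tilde w\|^2$ satisfies*
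$$\frac{dE_1}{dt}+\frac15Y^2\le CX^2+o(1)\|z\|^2.$$

**Proof.** Here $\approx$ means equality up to $O(X(X+Y))+o(1)(Y^2+\|z\|^2)$. Note that $\varepsilon^{3/2}\|D_t\varphi\|\lesssim Y$. By (4.9), (4.7) and (5.5),
$$\frac12\frac d{dt}\|W\|^2\approx(A^*W,D_t\varphi)\approx-\alpha\varepsilon^2\|D_t\varphi\|^2+\varepsilon(w,D_tg(\varphi)).$$

We write $e=c\tilde w+L$ with $L=g(\varphi)-g(\varphi_A)+m(\Phi)-m(\varphi_A)$. By Lemma 5.2, $\varepsilon^{1/2}\|L\|\lesssim X$. Hence
$$\varepsilon(B\cdot\nabla L,\tilde w)=-\varepsilon(L,\operatorname{div}(B\tilde w))\approx0.$$
Testing (5.11) with $\varepsilon\tilde w$ and using (5.13), we get
$$\frac{c\varepsilon}2\frac d{dt}\|\tilde w\|^2+\varepsilon\|\nabla w\|^2\approx-\varepsilon(D_tL,\tilde w)\approx-\varepsilon(w,D_tg(\varphi))-\varepsilon(\tilde w,D_tm(\Phi)).$$
In the last step we used $D_t\varphi_A=O(\varepsilon e^{-|\rho|})$ and $\varepsilon\|\tilde w-w\|\|D_t\varphi\|\lesssim XY$. Adding the two relations gives
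$$\frac{dE_1}{dt}+Y^2\approx-\varepsilon(\tilde w,D_tm(\Phi)).\tag{5.14}$$
This proves the lemma if $g=p$.

Let $g\ne p$, so that $\|\tilde w\|\lesssim X$. In $\Gamma(\delta)$ we have $D_tm(\Phi)=D_th\,\partial_nm(\Phi)+O(\varepsilon e^{-|\rho|})$. Also $m(\Phi)=O(e^{-|\rho|})$, since $m(\pm1)=0$. By (5.2) and the Cauchy–Schwarz inequality,
$$\|D_th\|\le(\sigma^{-1/2}+o(1))\,\varepsilon^{1/2}\|D_t\varphi\|+C\varepsilon^2.$$
We integrate by parts along the normals. The term in which the derivative falls on the Jacobian is $\approx0$. Using (5.13) to replace $\nabla\tilde w$ by $\nabla w$, we obtain
$$\varepsilon|(\tilde w,D_tm(\Phi))|\le\sigma^{-1/2}\|m(q)\|_{L^2(\mathbb R)}\,\varepsilon^2\|D_t\varphi\|\|\nabla w\|+CX(X+Y)+o(1)Y^2.\tag{5.15}$$
Because $0\le p,g\le1$, we have $(p-g)^2\le p(1-g)+g(1-p)$. By (1.7) and the symmetry in (A1), this means
$$\|m(q)\|^2_{L^2(\mathbb R)}\le2\sigma\tau.$$
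So the first term on the right of (5.15) is at most
$$\sqrt2\,\big(\tau\varepsilon^3\|D_t\varphi\|^2\big)^{1/2}\big(\varepsilon\|\nabla w\|^2\big)^{1/2}\le Y^2/\sqrt2.$$
Since $1-1/\sqrt2>\frac15$, the claim follows from (5.14) and Young's inequality. ∎

### 5.5 Proof of Theorem 1.1

We will use the following elementary fact. Suppose $|y|\le2$, $y$ satisfies the Hölder bound of Lemma 5.1, and the mean of $y^2$ over every ball of radius $\varepsilon$ is $O(\varepsilon^{1/3})$. Then
$$\|y\|_{L^\infty}\lesssim\varepsilon^{1/42}.\tag{5.16}$$
Indeed, $|y|\ge\frac12\|y\|_{L^\infty}$ on a ball of radius comparable to $\varepsilon\|y\|^4_{L^\infty}$, so that $\|y\|_{L^\infty}^{2+4N}\lesssim\varepsilon^{1/3}$.

*Step 1: the initial time.* By (1.9), (4.10) with $\lambda=H=0$, and (5.16), we have at $t=0$
$$\|W\|\lesssim\varepsilon^2,\qquad\|\varphi-q\|_{L^\infty}\lesssim\varepsilon^{1/42},\qquad\|z\|_{L^3}\lesssim\|z\|^{1/2}\|z\|_{H^1}^{1/2}\lesssim\varepsilon^{3/4}.$$
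By continuity, (5.1) holds for some $T>0$. Moreover $|\varphi_A-\varphi^0_\varepsilon|\lesssim\varepsilon e^{-|\rho|}$ at $t=0$. So (1.9) and Lemma 2.1 give
$$\|h(0)\|+\|e(0)\|_{H^{-1}}+\varepsilon^{1/2}\|w(0)\|\lesssim\varepsilon^2.$$
Together with (5.4), this shows $E_0(0)+E_1(0)\lesssim\varepsilon^4$.

*Step 2: the a priori estimate.* Let (5.1) hold on $[0,T]$. By (5.8), we may replace $\sigma\|\nabla_\Gamma h\|^2+c\|w\|^2$ in Lemma 5.5 by $\theta_2X^2$, for some fixed $\theta_2>0$. Put $E=E_0+\theta_3E_1$, with $\theta_3>0$ so small that the term $CX^2$ from Lemma 5.6 is absorbed. By (5.9) and Young's inequality, there is $\theta_4>0$ such that for every $\theta>0$ and small $\varepsilon$
$$\frac{dE}{dt}+\theta_4(X^2+Y^2)\le\theta\|z\|^2+C_\theta(E+\varepsilon^4).$$
We integrate over $(0,t)$ and use $\int_0^t\|z\|^2\lesssim\varepsilon^4+\int_0^tX^2$ from Lemma 5.4. For $\theta$ small, Gronwall's inequality yields
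$$\sup_{[0,T]}E+\int_0^T(X^2+Y^2)\,dt\lesssim\varepsilon^4.\tag{5.17}$$

*Step 3: continuation.* By (5.17), (5.7) and Lemma 5.4,
$$\|W\|\lesssim\varepsilon^2,\qquad\|w\|_{L^2(0,T;H^1)}\lesssim\varepsilon^{3/2},\qquad\|z\|\lesssim\varepsilon^{3/2},\qquad\|z\|_{H^1}\lesssim1.$$
In particular $\|z\|_{L^3}\lesssim\varepsilon^{3/4}$.

By (5.4), (5.9) and $|\tilde w-w|\lesssim|\zeta|$, we have $X^2\lesssim\varepsilon^{-1}E+\varepsilon^4\lesssim\varepsilon^3$. Since $\dim\Gamma_t\le2$, this gives $\|h/\varepsilon\|_{L^6(\Gamma_t)}\lesssim\varepsilon^{1/2}$. Also $\|\zeta\|\lesssim\varepsilon^2$. As $|\varphi-q|\lesssim|\zeta|+|H|+\varepsilon$, the mean of $|\varphi-q|^2$ over a ball of radius $\varepsilon$ is bounded by a constant times
$$\varepsilon^{4-N}+\big(\varepsilon^{1-N}\|h/\varepsilon\|_{L^6(\Gamma_t)}^6\big)^{1/3}+\varepsilon^2\lesssim\varepsilon^{1/3}.$$
So (5.16) gives $\|\varphi-q\|_{L^\infty}\lesssim\varepsilon^{1/42}$.

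For small $\varepsilon$, all four bounds in (5.1) therefore hold with an additional factor $\frac12$, and the norms in the continuation criterion stay finite. Hence the solution exists on $[0,T_0]$, and (5.1) and (5.17) hold with $T=T_0$.

*Step 4: conclusion.* Estimate (1.12) follows from (5.17), (5.7) and Lemma 5.4. It implies the bounds for $u_\varepsilon$ and $v_\varepsilon$ in (1.10), because $u_A-u$ and $v_A-v$ are $O(\varepsilon^2)$ in $L^1$. For the phase field,
$$\|\varphi-q\|_{L^1}\lesssim\|\zeta\|+\|h\|+\varepsilon^2\lesssim X.$$

By (5.1), $\varphi$ has no zeros outside $\Gamma(\delta)$ and changes sign on every normal segment. At a zero we have $|\Psi(\rho+H)|=|\zeta|=o(1)$, and hence $|\rho+H|\lesssim|\zeta|+\varepsilon$. By (5.3),
$$|r|\lesssim|h|+\varepsilon\|W\|_{L^2(I)}+\varepsilon^2.$$
The $L^2(\Gamma_t)$-norm of the right-hand side is $O(X)$, so (1.11) follows from (5.17). ∎
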